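# The non-Hermitian β-ensemble by long division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Mezzadri and Taylor on the eigenvalue density of their tridiagonal non-Hermitian β-ensemble. We use as coordinates the coefficients of two consecutive characteristic polynomials. One step of long division then gives the invertibility of the change of variables, its Jacobian and the resultant of the two polynomials. The density follows by Lagrange interpolation.

## 1. The theorem

Fix $n\ge2$ and $\beta>0$, and let

$$
T=\begin{pmatrix}
a_n&1&&\\
b_{n-1}&a_{n-1}&\ddots&\\
&\ddots&\ddots&1\\
&&b_1&a_1
\end{pmatrix}.
$$

In the random model, $\operatorname{Re}a_j$ and $\operatorname{Im}a_j$ are standard normal, $|b_k|\sim\chi_{\beta k/2}$, and $\arg b_k$ is uniform. All these variables are independent.

If $T$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$, listed in any order, define $r_1,\dots,r_n$ by

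$$
\big((x-T)^{-1}\big)_{11}=\sum_{j=1}^n\frac{r_j}{x-\lambda_j}.\tag{1}
$$

We call $(\lambda,r)$ the *spectral data* of $T$. They lie in the affine space

$$
X=\{(\lambda,r)\in\mathbb C^n\times\mathbb C^n:\ r_1+\dots+r_n=1\}.
$$

Let $\Omega\subset X$ be the set of spectral data of matrices $T$ with simple spectrum and all $b_k\neq0$. Write

$$
\Lambda=\operatorname{diag}(\lambda),\qquad \Delta=\prod_{i<j}(\lambda_j-\lambda_i),\qquad d\lambda=\prod_{j=1}^n d^2\lambda_j,\qquad dr=\prod_{j=1}^{n-1}d^2r_j.
$$

**Theorem** (Mezzadri–Taylor [MT, Theorem 1.1]).

**(a)** The set $\Omega$ has full measure in $X$, and each of its points comes from exactly one such $T$. The entries of $T$ are rational functions of $(\lambda,r)$. They are computed from the row $\rho_1=r$, the column $\ell_1=(1,\dots,1)^{\mathsf T}$, and $\rho_0=0$, $\ell_0=0$, $b_n=0$, by

$$
\begin{aligned}
a_{n-j+1}&=\rho_j\Lambda\ell_j,&\qquad
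\rho_{j+1}&=\rho_j\Lambda-a_{n-j+1}\rho_j-b_{n-j+1}\rho_{j-1}&&(1\le j\le n),\\
b_{n-j}&=\rho_{j+1}\Lambda\ell_j,&
\ell_{j+1}&=(\Lambda\ell_j-a_{n-j+1}\ell_j-\ell_{j-1})/b_{n-j}&&(1\le j<n).
\end{aligned}\tag{2}
$$

**(b)** On $\Omega$ define

$$
g(\lambda,r)=\frac12\Big(\sum_{j=1}^n|a_j|^2+\sum_{k=1}^{n-1}|b_k|^2+n-1\Big)-\frac12\sum_{j=1}^n|\lambda_j|^2 .
$$

The eigenvalues of the random matrix $T$, in uniformly random order, have density

$$
\frac1{Z_\beta}\,e^{-\frac12\sum_j|\lambda_j|^2}\,|\Delta|^\beta f(\lambda),
\qquad
f(\lambda)=\int_{\mathbb C^{n-1}}e^{-g(\lambda,r)}\prod_{j=1}^n|r_j|^{\beta/2-2}\,dr .
$$

Here $Z_\beta=n!\,e^{-(n-1)/2}K$, where $K=(2\pi)^{2n-1}\prod_{k=1}^{n-1}2^{\beta k/4-1}\Gamma(\beta k/4)$.

**(c)** The function $g$ is nonnegative, is positive almost everywhere, and satisfies $g(e^{i\psi}\lambda,r)=g(\lambda,r)$ for real $\psi$.

**(d)** If $\lambda_j\to\infty$ within $\Omega$, with $r$ and the other eigenvalues fixed, then $g=O(|\lambda_j|^4)$.

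The statement in the arXiv version of [MT] prints $r_n=-r_1-\dots-r_{n-1}$. This is a misprint: the proof there uses $\sum r_j=1$. The word "positive" in that statement must be read as in (c), since $g$ vanishes when $T$ is normal.

## 2. Previous proofs and what is new

The proof in [MT] has four main steps.

1. The eigenvector matrices are parametrised, using two families of characteristic polynomials (Lemma 2.1).
2. The inverse spectral problem is solved by running (2) and checking biorthogonality by induction (Theorem 2.2).
3. The identity $\Delta^2\prod r_j=\prod b_k^k$ is proved (Proposition 3.2 and Lemma 3.3, or Appendix C).
4. The Jacobian is computed by differentiating $2n-1$ moment identities and quoting a confluent Vandermonde determinant (Lemma 3.4).

Akemann, Mezzadri, Päßler and Taylor [AMPT] extend this construction to other complex tridiagonal ensembles; see also [Pä]. I know of no simpler earlier proof of the theorem.

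The Hermitian counterpart is due to Dumitriu and Edelman [DE], who obtain the Jacobian by comparison with the GOE. The moment computation in step 4 is that of Forrester and Rains [FR]. An elementary account through moments and Favard's theorem is in [GBV], and Chhaibi [Ch] gives a proof by Toda scattering.

**What is new.** We pass through the coefficients of the numerator $Q$ and denominator $P$ of (1), instead of through moments. The computation of the density becomes

$$
\boxed{\ \prod_{k=1}^{n-1}|b_k|^{\frac{\beta k}2-2}\,da\,db
=|\operatorname{Res}(P,Q)|^{\frac\beta2-2}\,dP\,dQ
=|\Delta|^\beta\prod_{j=1}^n|r_j|^{\frac\beta2-2}\,d\lambda\,dr.\ }\tag{3}
$$

The first equality is long division, and the second is Lagrange interpolation. Both operations come with their inverses, so steps 1 and 2 need no separate argument. The density is obtained without eigenvectors, orthogonal polynomials or moments. The only determinants needed are a triangular one and the ordinary Vandermonde determinant.

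We also give a new proof of (d), valid for every fixed value of the other variables. The argument for (d) in [MT] uses an intermediate estimate that fails for $n\ge3$ (Remark 1).

**Credit for the ingredients.** The link between Euclid's algorithm and three-term recurrences is classical; see [HT, §1.4]. So is the recursion for the resultant, which also underlies [DE, Lemma 2.7] and [MT, Appendix C]. Integrating a power of the resultant over pairs of monic polynomials is the idea of Anderson's proof of the Selberg integral [An]; see [FZ] for local fields. No result of these papers is assumed below.

## 3. Two changes of variables

Let $M_k$ be the set of monic complex polynomials of degree $k$. Identify it with $\mathbb C^k$ through the coefficients, and write $dP$ for Lebesgue measure on it; $M_0$ is a point of mass one. Likewise $da\,db$ is Lebesgue measure on $\mathbb C^{2n-1}$. A holomorphic change of variables with complex Jacobian $J$ multiplies Lebesgue measure by $|J|^2$.

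Call a subset of an affine space *generic* if it is the complement of the zero set of a nonzero polynomial. Generic sets are open and have full measure.

For monic $F$ and $G$, let $|\operatorname{Res}(F,G)|$ be the product of $|u-v|$ over all roots $u$ of $F$ and $v$ of $G$, counted with multiplicity. Thus

$$
|\operatorname{Res}(F,G)|=\prod_{F(u)=0}|G(u)|=\prod_{G(v)=0}|F(v)|.
$$

Let $P_k$ be the characteristic polynomial of the bottom right $k\times k$ block of $T$. Expanding along the first row gives

$$
P_0=1,\qquad P_1=x-a_1,\qquad P_{k+1}=(x-a_{k+1})P_k-b_kP_{k-1}.
$$

**Lemma 1 (long division).** The map $(a,b)\mapsto(P_n,P_{n-1})$ is a bijection, with rational inverse, from $\mathbb C^n\times(\mathbb C^*)^{n-1}$ onto a generic set $U_n\subset M_n\times M_{n-1}$. Moreover,

$$
dP_n\,dP_{n-1}=\prod_{k=1}^{n-1}|b_k|^{2k-2}\,da\,db,
\qquad
|\operatorname{Res}(P_n,P_{n-1})|=\prod_{k=1}^{n-1}|b_k|^k .
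$$

*Proof.* The statement is clear for matrices of size $1$. To pass from size $k$ to size $k+1$, we compose with the map

$$
(a,b,G,H)\longmapsto(F,G),\qquad F=(x-a)G-bH,
$$

from $\mathbb C\times\mathbb C^*\times M_k\times M_{k-1}$ to $M_{k+1}\times M_k$.

*Inverse.* Dividing $F$ by $G$ returns the quotient $x-a$ and the remainder $-bH$. So the map is a bijection onto the pairs whose remainder has degree exactly $k-1$. The quantities $a$, $b$ and $bH$ are polynomial in the coefficients of $(F,G)$, so the inverse is rational. The nonempty set $U_{k+1}$ is given by $b\ne0$ and $(G,H)\in U_k$. Clearing powers of $b$ from denominators shows that it is generic.

*Jacobian.* We may hold $G$ fixed. Write $H=x^{k-1}+h_{k-2}x^{k-2}+\dots+h_0$. The derivatives of $-F$ with respect to $a,b,h_{k-2},\dots,h_0$ are

$$
G,\quad H,\quad bx^{k-2},\quad\dots,\quad b .
$$

Their degrees are $k,k-1,\dots,0$. So the Jacobian matrix is triangular, with determinant $\pm b^{k-1}$.

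*Resultant.* At each of the $k$ roots of $G$ we have $F=-bH$. Hence $|\operatorname{Res}(F,G)|=|b|^k\,|\operatorname{Res}(G,H)|$. ∎

For $(\lambda,r)\in X$ put

$$
P=\prod_{j=1}^n(x-\lambda_j),\qquad A_j=\frac{P}{x-\lambda_j},\qquad Q=\sum_{j=1}^n r_jA_j .
$$

**Lemma 2 (interpolation).** The map $(\lambda,r)\mapsto(P,Q)$ sends $\{\Delta\ne0\}$ onto the pairs in $M_n\times M_{n-1}$ for which $P$ has simple roots. Each such pair has $n!$ preimages, one for each ordering of the roots. Locally,

$$
dP\,dQ=|\Delta|^4\,d\lambda\,dr,
\qquad
|\operatorname{Res}(P,Q)|=|\Delta|^2\prod_{j=1}^n|r_j| .
$$

*Proof.* We have $A_j(\lambda_i)=\delta_{ij}P'(\lambda_j)$ and $\prod_j|P'(\lambda_j)|=|\Delta|^2$. So the $A_j$ are a basis of the polynomials of degree less than $n$, and $\sum r_jA_j\in M_{n-1}$ exactly when $\sum r_j=1$. This gives the image and the preimages. The resultant formula follows from $Q(\lambda_j)=r_jP'(\lambda_j)$.

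Let $C$ be the matrix whose columns are the coefficient vectors of the $A_j$. The Vandermonde matrix times $C$ is $\operatorname{diag}(P'(\lambda_j))$, so $|\det C|=|\Delta|$.

Since $P$ does not depend on $r$, the Jacobian matrix is block triangular. The columns of its two diagonal blocks are

$$
\partial P/\partial\lambda_j=-A_j\quad(j\le n),\qquad \partial Q/\partial r_j=A_j-A_n\quad(j<n).
$$

Both blocks have determinant $\pm\det C$. For the second, subtract the last column of $C$ from the others and expand along the row of leading coefficients, which has become $(0,\dots,0,1)$. The complex Jacobian therefore has modulus $|\Delta|^2$. ∎

## 4. Proof of (a), (b) and (c)

**(a)** By Cramer's rule, the left side of (1) is $P_{n-1}/P_n$. So a point $(\lambda,r)$ with $\Delta\neq0$ is the spectral data of $T$ exactly when $(P_n,P_{n-1})=(P,Q)$. By the two lemmas,

$$
\Omega=\{(\lambda,r):\ \Delta\ne0,\ (P,Q)\in U_n\}
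$$

is generic, and $T$ is uniquely and rationally determined by $(\lambda,r)\in\Omega$. The two formulas for the resultant show that all $r_j\ne0$ on $\Omega$.

To obtain (2), write $T=R\Lambda R^{-1}$. By (1), $r_j=R_{1j}(R^{-1})_{j1}$. Since $r_j\neq0$, we can rescale the columns of $R$ so that the first column of $R^{-1}$ is $(1,\dots,1)^{\mathsf T}$. The first row of $R$ is then $r$, as in [MT]. Let $\rho_j$ be the rows of $R$, with $\rho_{n+1}=0$, and let $\ell_j$ be the columns of $R^{-1}$. The equations (2) are then entries of $T=R\Lambda R^{-1}$, rows of $TR=R\Lambda$, and columns of $R^{-1}T=\Lambda R^{-1}$.

**(b)** By polar coordinates, the law of the entries is

$$
K^{-1}\,e^{-\frac12\sum|a_j|^2-\frac12\sum|b_k|^2}\prod_{k=1}^{n-1}|b_k|^{\beta k/2-2}\,da\,db .
$$

Lemmas 1 and 2 give the two equalities in (3), because

$$
\tfrac{\beta k}2-2=k\big(\tfrac\beta2-2\big)+(2k-2),
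\qquad
2\big(\tfrac\beta2-2\big)+4=\beta .
$$

By Lemma 1, $P_n$ has a density, so its roots are almost surely simple. Each of their $n!$ orderings has probability $1/n!$. By (3) and the definition of $g$, the law of $(\lambda,r)$ is therefore

$$
\frac{e^{(n-1)/2}}{n!\,K}\;e^{-\frac12\sum|\lambda_j|^2-g(\lambda,r)}\,|\Delta|^\beta\prod_{j=1}^n|r_j|^{\beta/2-2}\,d\lambda\,dr .
$$

Integrating over $r$ proves (b). By Tonelli's theorem, $f$ is finite almost everywhere.

**(c)** By Schur triangularisation, $T$ is unitarily similar to $\Lambda+N$ with $N$ strictly upper triangular. Hence

$$
2g=\|T\|_F^2-\|\Lambda\|_F^2=\|N\|_F^2\ge0 .
$$

If $g=0$, then $T$ is normal, so its first row and first column have the same norm. This forces $|b_{n-1}|=1$, which holds only on a null set.

For $c\ne0$, let $D=\operatorname{diag}(1,c,\dots,c^{n-1})$. The matrix $D(cT)D^{-1}$ has the same form as $T$, with entries $(ca,c^2b)$ and spectral data $(c\lambda,r)$. Taking $c=e^{i\psi}$ gives the invariance of $g$. ∎

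## 5. Proof of (d)

Define monic polynomials by $p_{-1}=0$, $p_0=1$ and

$$
p_{k+1}=(x-a_{n-k})p_k-b_{n-k}p_{k-1}\qquad(0\le k<n).\tag{4}
$$

By (2), $\rho_{k+1}=\rho_1p_k(\Lambda)$ for $k\le n$. Also $\ell_{m+1}=q_m(\Lambda)\ell_1$ for $m<n$, where $q_m$ has degree exactly $m$. For the bilinear form $\langle p,q\rangle=\sum_i r_ip(\lambda_i)q(\lambda_i)$, this gives $\langle p_k,q_m\rangle=\rho_{k+1}\ell_{m+1}=\delta_{km}$. Consequently:

> Up to a scalar, $p_k$ is the only polynomial of degree at most $k$ that is orthogonal to all polynomials of degree less than $k$.

By relabelling, assume that $t=\lambda_n\to\infty$. We claim that $\tilde p_k(y)=t^{-k}p_k(ty)$ has bounded coefficients for $0\le k\le n$. This is clear for $k\le1$, since $p_1=x-\sum r_i\lambda_i$.

Let $k\ge2$. Put $L(F)=\sum_{i<n}r_iF(\lambda_i)$ and

$$
W=\{F:\ \deg F\le k+1,\ \ L(x^mF)=0\text{ for }0\le m\le k-2\}.
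$$

The space $W$ does not depend on $t$. Test orthogonality against the basis consisting of $1$ and the polynomials $(x-t)x^m$, $0\le m\le k-2$. This shows that $(x-t)p_k$ is, up to a scalar, the only $F\in W$ with

$$
F(t)=0,\qquad r_nF'(t)+L\Big(\frac{F}{x-t}\Big)=0 .\tag{5}
$$

Two linear conditions cut $W$ down to a line, so $\dim W\le3$. Fix a basis of $W$ consisting of monic polynomials $w_0,\dots,w_s$ of degrees $k+1=d_0>\dots>d_s$, where $s\le2$. Write

$$
t^{-k-1}(x-t)p_k(x)=\sum_{m=0}^s c_m(t)\,t^{-d_m}w_m(x),\qquad c_0=1 .\tag{6}
$$

As $t\to\infty$, we have $tL(w_m/(x-t))\to-L(w_m)=0$. So the equations (5), with the second multiplied by $t/r_n$, read

$$
\sum_{m=0}^s c_m\,(1+o(1))=0,\qquad \sum_{m=0}^s c_m\,(d_m+o(1))=0 .
$$

The vectors $(1,d_m)$ with $1\le m\le s$ are linearly independent, because $s\le2$ and the degrees are distinct. Since $c_0=1$, the $c_m$ are bounded. Setting $x=ty$ in (6) shows that $(y-1)\tilde p_k(y)$ has bounded coefficients. Hence so does $\tilde p_k$, which proves the claim.

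Now (4) becomes

$$
y\tilde p_k-\tilde p_{k+1}=\frac{a_{n-k}}{t}\,\tilde p_k+\frac{b_{n-k}}{t^2}\,\tilde p_{k-1}.
$$

The coefficient of $y^k$ gives $a_{n-k}=O(|t|)$. For $k\ge1$, the coefficient of $y^{k-1}$ then gives $b_{n-k}=O(|t|^2)$. Thus $g=O(|t|^4)$, and the theorem is proved. ∎

## 6. Two remarks

Neither remark is used in the proof.

**Remark 1.** In [MT], part (d) is deduced from a set of estimates that includes $\ell_{j+1}=O(|t|^{-j})$. However, $((x-T)^{-1})_{1n}=1/P(x)$, and taking residues gives $(\ell_n)_i=1/(r_iP'(\lambda_i))$. For $i<n$ this has exact order $|t|^{-1}$. So that estimate fails when $n\ge3$, although its conclusion (d) is true.

**Remark 2.** For every $\lambda$ with distinct entries, the integrand of $f(\lambda)$ is defined for almost every $r$. Since $\Omega$ is generic, it is enough to find one $r$ with $(\lambda,r)\in\Omega$. By induction from size $1$, choose such an $r'$ for $(\lambda_1,\dots,\lambda_{n-1})$. At $r=(r',0)$, Euclid's algorithm for $(P,Q)$ passes through all the degrees $n,n-1,\dots,1$. This persists for nearby $r$. If in addition all $r_j\ne0$, then $P$ and $Q$ are coprime, so the algorithm also reaches degree $0$. Hence $(P,Q)\in U_n$.
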